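# A Short Proof of the Power of Cheap Permutation Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cheap permutation test calibrates a two-sample U-statistic by permuting bins of observations. The main theorem of Domingo-Enrich, Dwivedi, and Mackey states that, under finite variance alone, such a test detects nearly the same separations as a full permutation test. We give a short, self-contained proof with the original constants, for all sample size ratios and permutation counts. The proof fixes the relabelings first, so that the observations remain independent, and then counts the relabeled statistics that exceed a deterministic level. It needs no permutation variance formula and no quantile comparison. It also gives a sharper guarantee, which applies once the number of bins is logarithmic in the inverse error probabilities.

## 1. Introduction

Permutation tests control false positives exactly and, when built on U-statistics, attain minimax separation rates [8]. Their cost lies in recomputing the statistic for every permutation. Domingo-Enrich, Dwivedi, and Mackey [4] reduce this cost by permuting $s$ bins of observations. Their main theorem [4, Thm. 1] quantifies how little power is lost.

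The argument given for that theorem is long. It expands a permutation variance over eight indices, classifies the indices by the bins they share, and passes the result through a comparison of conditional and empirical quantiles. In this work we condition on the relabelings instead of the data. Each relabeled statistic is then a weighted U-statistic of independent observations. Its Hoeffding decomposition has three parts, and each is controlled by one standard inequality. Sec. 3 states the results, and Apps. A and B contain the complete proofs.

### 1.1. Related work

Kim, Balakrishnan, and Wasserman [8, Thm. 4.1] proved the finite-variance guarantee for full permutations, with unspecified constants, by bounding moments conditionally on the data. Bin permutations were analyzed for bounded kernels in [3], and [4] combines the methods of these two papers. For full permutations, Zhang [10, Thm. 6.9] gives an exact permutation covariance for centered arrays. For bin permutations, second moments alone do not deliver the stated threshold (Rem. 3).

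Our ingredients have precedents. The decomposition is Hoeffding's [6]. Berrett, Kontoyiannis, and Samworth [1] bound the power of an independence test by applying Markov's inequality to the number of large permuted statistics, and we use a variant of their step. Conditioning on the relabeling is familiar from asymptotic theory [2], and Kim and Kim [9] use it to split a difference of means into noise and a signal governed by label overlap. The proof of [4, Thm. 3] isolates a similar signal term for sub-Gaussian positive-definite kernels.

Finally, we use Nemirovski's inequality, in the form given by Dümbgen, van de Geer, Veraar, and Wellner [5]. We apply it to the vector of all relabeled linear terms, a use that we have not seen elsewhere.

### 1.2. Contributions

1. We prove [4, Thm. 1] with its original constants (Thm. 1). Beyond textbook inequalities, the only imported result is Hoeffding's comparison of sampling with and without replacement.
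2. We obtain it from a sharper guarantee with a weaker requirement on the bin count (Thm. 2).
3. We show that a variance bound used in the original argument fails (Rem. 3). Our proof confirms that the theorem holds nonetheless.

### 1.3. Notation

We write $[n]\triangleq\{1,\dots,n\}$ and $(p)_2\triangleq p(p-1)$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$ denote the Euclidean inner product and the $\ell_p$ norm. The level $\alpha$ and the target Type II error $\beta$ lie in $(0,1)$.

## 2. Background on cheap homogeneity testing

Let $X_1,\dots,X_n$ be independent. The first $n_1$ have law $\mathbb P$, and the remaining $n_2=n-n_1$ have law $\mathbb Q$, where $4\le n_1\le n_2$. Fix a symmetric measurable real function $g$.

**Definition 1** (Relabeled U-statistic). For $A\subset[n]$ with $|A|=n_1$, set $W_{ii}\triangleq0$ and
$$
T(A)\triangleq\sum_{i\ne j}W_{ij}\,g(X_i,X_j),\qquad
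W_{ij}\triangleq\begin{cases}1/(n_1)_2&i,j\in A,\\ 1/(n_2)_2&i,j\notin A,\\ -1/(n_1n_2)&\text{otherwise.}\end{cases}
$$
The homogeneity U-statistic of [4] is $U\triangleq T([n_1])$.

**Definition 2** (Cheap test). Split $[n]$ into $s$ consecutive bins of equal size, with $[n_1]$ the union of the first $s_1$ bins, and let $s_2\triangleq s-s_1$. Independently of the data, draw $A_1,\dots,A_B$, each a uniformly random union of $s_1$ bins. Let $\mathrm{rk}$ be the increasing rank of $U$ among $U,T(A_1),\dots,T(A_B)$, with ties broken at random. Reject with probability $\min(1,\max(0,\mathrm{rk}-(1-\alpha)(B+1)))$.

The choice $s=n$ gives the standard permutation test. Throughout, we assume $k\triangleq\lfloor\alpha(B+1)\rfloor\ge1$. We need only one property of the rejection rule:
$$
\text{the test rejects surely if fewer than $k$ indices $b$ satisfy } T(A_b)\ge U. \tag{1}
$$
Indeed, in that case $\mathrm{rk}\ge B+2-k\ge(1-\alpha)(B+1)+1$.

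Let $Y,Y'\sim\mathbb P$ and $Z,Z'\sim\mathbb Q$ be independent, and assume that
$$
\psi_2\triangleq\max\{\mathbb E g(Y,Y')^2,\ \mathbb E g(Y,Z)^2,\ \mathbb E g(Z,Z')^2\}<\infty .
$$
Define
$$
\phi(x)\triangleq\mathbb E g(x,Y)-\mathbb E g(x,Z),\qquad
\mu\triangleq\mathbb E\phi(Y)-\mathbb E\phi(Z)=\mathbb EU,\qquad
\psi_1\triangleq\max\{\operatorname{Var}\phi(Y),\operatorname{Var}\phi(Z)\}.
$$
Jensen's inequality and the triangle inequality give
$$
\mu^2\le16\psi_2\qquad\text{and}\qquad\psi_1\le4\psi_2. \tag{2}
$$

These are the variance components of [4], where $\psi_2$ is called $\psi_{YZ,2}$. The components $\psi_{Y,1}$ and $\psi_{Z,1}$ of [4] are obtained by integrating out three arguments of the symmetrized kernel $g(y_1,y_2)+g(z_1,z_2)-\frac12\sum_{i,j}g(y_i,z_j)$ and taking the larger of the variances under $\mathbb P$ and $\mathbb Q$. The integration leaves $\pm\phi$ plus a constant, so both components equal $\psi_1$.

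## 3. Power of cheap testing

### 3.1. The finite-variance guarantee

Our first result, proved in App. B, is [4, Thm. 1].

**Theorem 1** (Power under finite variance). *Define*
$$
\alpha^\star\triangleq\frac{\alpha}{2e}\Big(\frac\beta3\Big)^{1/k},\qquad
\rho\triangleq\frac{n_1(n_1-1)^2n_2(n_2-1)^2}{n^6},\qquad
f\triangleq\sqrt{\frac{s^3\beta\alpha^\star\rho}{24(1-\alpha^\star)}},
$$
$$
\gamma\triangleq\sqrt{\frac{3-\beta}{\beta}\Big(\frac{4\psi_1}{n_1}+\frac{4\psi_1}{n_2}\Big)}
+\sqrt{\frac{1-\alpha^\star}{\alpha^\star}\cdot\frac{(36n_1^2+36n_2^2+198n_1n_2)\,\psi_2}{\beta\,(n_1)_2(n_2)_2}} .
$$
*Suppose that $\psi_2>0$. The cheap test has power at least $1-\beta$ if $s=n$ and $\mu\ge\gamma$, or if $s<n$, $f>1$, and*
$$
\mu\ge\gamma+\frac{\gamma+\eta}{f-1}\qquad\text{for}\qquad \eta\triangleq\sqrt{\frac{201s^2}{4n^2}\psi_2+\frac{12s}{n}\psi_1}. \tag{3}
$$

**Remark 1** (Nondegeneracy). The conditions $\psi_2>0$ and $f>1$ are tacit in [4], and neither can be dropped. The threshold is undefined at $f=1$. If $\psi_2=0$ or $f<1$, it is nonpositive and is therefore met when $\mathbb P=\mathbb Q$, where the test rejects with probability $\alpha$.

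### 3.2. A sharper guarantee

We describe the design by
$$
\theta\triangleq\frac{n_1n_2}{n^2}\le\frac14,\qquad N\triangleq\theta n,\qquad \sigma\triangleq\theta s=\frac{s_1s_2}{s},\qquad \kappa\triangleq\frac Bk\ge1 .
$$
Thus $N$ is an effective sample size, with $1/N=1/n_1+1/n_2$, and $\sigma$ is an effective bin count. For every $A$, the squared weights sum to
$$
\omega\triangleq\sum_{i,j}W_{ij}^2=\frac1{(n_1)_2}+\frac1{(n_2)_2}+\frac2{n_1n_2}=\frac{(n-1)(n-2)}{(n_1)_2(n_2)_2}\ \ge\ \frac1{N^2}. \tag{4}
$$
Finally, let
$$
\tau\triangleq\sqrt{\frac{4\psi_1}{\beta N}},\qquad \nu\triangleq\sqrt{\frac{\kappa\omega\psi_2}{\beta}},\qquad \lambda\triangleq\frac{\sqrt\kappa}{\sigma},\qquad \ell\triangleq\log\frac{16\kappa}{\beta}.
$$
Our second result, proved in App. A, is the source of Thm. 1.

**Theorem 2** (Power with logarithmically many bins). *Suppose that $\mu>0$. The cheap test has power at least $1-\beta$ under either of the following conditions:*

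*(a) $s=n$ and $\mu\ge\sqrt{2-\beta}\,\tau+10\nu$;*

*(b) $\mu\ge\dfrac{\ell}{\sigma}\,\mu+\big(\sqrt{2-\beta}+4\sqrt\lambda\big)\tau+10\nu$.*

**Remark 2** (Bin count). Since $\kappa\le2/\alpha$, condition (b) gives a finite threshold as soon as $\sigma>\log(32/(\alpha\beta))$. By contrast, $f>1$ requires $\sigma$ of order $(\alpha^\star\beta)^{-1/3}$. In [4], a logarithmic bin count for this test is obtained under sub-Gaussianity and positive definiteness.

The two terms of (b) that depend on $s$ have simple meanings. A random relabeling retains at most a fraction $\ell/\sigma$ of the signal, with high probability. The term $4\sqrt\lambda\,\tau$ pays for the product of this chance overlap with the first-order noise.

**Remark 3** (The original variance bound). The argument in [4] rests on the second bound of its Lem. 2, which fails in general. Take $\mathbb P=\delta_0$, $\mathbb Q=\delta_1$, $g(x,x')=\mathbf 1_{x=x'}$, and $n_1=n_2$, and let $n\to\infty$ with $s$ fixed. That bound on the permutation variance tends to $2048/s^3$. However, (7) below shows that $T(A)\to2D^2$, where $D$ is the rescaled hypergeometric variable of Lem. 2 below. Since $\sqrt s\,D$ is asymptotically standard normal with uniformly sub-Gaussian tails, $\operatorname{Var}(2D^2)\sim8/s^2$ as $s\to\infty$. This discrepancy is why our proof of (b) goes beyond second moments.

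## 4. Discussion and extensions

Once the relabelings are fixed, the bins enter the analysis only through the law of one scalar, the overlap between the new and old labels. The proof never uses independence among $A_1,\dots,A_B$. Both theorems therefore hold for any scheme with uniform marginals, including sampling the relabelings without replacement.

We have not treated the companion result for independence testing [4, Thm. 2], which needs a further condition on $s$. When $s=2$, a number $J\sim\operatorname{Bin}(B,1/2)$ of its wild bootstrap draws equal the identity. Random tie-breaking then limits the power to $\mathbb E[\alpha(B+1)/(J+1)]\le2\alpha$, although the stated threshold tends to zero with $n$ for bounded base functions.

## Appendix A. Proof of Thm. 2: Power with logarithmically many bins

Let $u_i\triangleq\mathbf 1_{i\le n_1}$ and $\epsilon_i\triangleq\phi(X_i)-\mathbb E\phi(X_i)$. The $\epsilon_i$ are independent and centered, with variances at most $\psi_1$. For a relabeling $A$, define
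$$
w_i\triangleq\begin{cases}1/n_1&i\in A,\\-1/n_2&i\notin A,\end{cases}\qquad
D\triangleq\langle w,u\rangle,\qquad \Lambda\triangleq2D\langle w,\epsilon\rangle .
$$
We call $D$ the *overlap*. The norms of $w$ do not depend on $A$:
$$
\|w\|_2^2=\frac1N,\qquad n\|w\|_4^4=n\,(n_1^{-3}+n_2^{-3})=\frac{1-3\theta}{\theta N^2}. \tag{5}
$$

We use three lemmas, proved in Apps. A.2–A.4. The first splits a relabeled statistic into a signal, a linear term, and a remainder.

**Lemma 1** (Decomposition for a fixed relabeling). *Suppose that $\mu\ge0$. For each fixed $A$, there is a centered random variable $R$ such that*
$$
T(A)\le\mu D^2+\Lambda+R,\qquad \mathbb ER^2\le8\omega\psi_2,\qquad \mathbb E(\Lambda+R)^2\le\frac{4\psi_1D^2}{N}+8\omega\psi_2 .
$$
*Moreover, $\operatorname{Var}U\le4\psi_1/N+2\omega\psi_2$.*

The second shows that a random relabeling has small overlap.

**Lemma 2** (Overlap). *If $A$ is a uniformly random union of $s_1$ bins and $\sigma\ge2$, then, for every $d>0$,*
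$$
\Pr(D^2>d)\le2e^{-\sigma d},\qquad \mathbb ED^2\le\frac1{2\sigma},\qquad \mathbb ED^4\le\frac{\theta(1+12\theta)}{\sigma^2}\le\frac1{\sigma^2}.
$$

The third controls a fourth-power norm using only second moments of the noise.

**Lemma 3** (Nemirovski's inequality in $\ell_4$ [5, Sec. 2]). *For fixed $x_1,\dots,x_n\in\mathbb R^B$,*
$$
\mathbb E\Big\|\sum_i\epsilon_ix_i\Big\|_4^2\le3\psi_1\sum_i\|x_i\|_4^2 .
$$

### A.1. Combining the lemmas

Note that $\nu>0$ by (2). Let $t_0\triangleq\sqrt{2-\beta}\,\tau+2\nu$. Then $t_0^2\ge(2-\beta)(\tau^2+2\nu^2)$, while Lem. 1 gives $\operatorname{Var}U\le\beta(\tau^2+2\nu^2)$. By Cantelli's inequality,
$$
\Pr(U\le\mu-t_0)\le\frac{\operatorname{Var}U}{\operatorname{Var}U+t_0^2}\le\frac\beta2 .
$$
By (1), it therefore suffices to prove that
$$
\Pr(M\ge k)\le\frac\beta2\qquad\text{for}\qquad M\triangleq\#\{b\in[B]:T(A_b)>\mu-t_0\}.
$$
Below, a subscript $b$ marks a quantity computed from $A_b$.

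**Condition (a).** Here $\sigma=N\ge2$ and $\mu-t_0\ge8\nu$. Given $A_b$, the sum $\Lambda_b+R_b$ is centered. Hence Lems. 1 and 2, with (2) and (4), give
$$
\mathbb E(\mu D_b^2+\Lambda_b+R_b)^2\le\frac{\mu^2}{N^2}+\frac{2\psi_1}{N^2}+8\omega\psi_2\le32\omega\psi_2 .
$$
Two applications of Markov's inequality yield
$$
\Pr(M\ge k)\le\frac{\mathbb EM}{k}\le\kappa\,\frac{32\omega\psi_2}{64\nu^2}=\frac\beta2 .
$$

**Condition (b).** This condition forces $\sigma>\ell>2$ and
$$
\mu-t_0\ge\frac{\ell}{\sigma}\mu+4\sqrt\lambda\,\tau+8\nu .
$$
By Lem. 1, $M\le M_1+M_2+M_3$, where the three terms count the indices $b$ with
$$
D_b^2>\ell/\sigma,\qquad \Lambda_b>4\sqrt\lambda\,\tau,\qquad R_b>8\nu,
$$
respectively. Considering the cases $M_2\ge k$ and $M_2<k$ shows that
$$
\mathbf 1_{M\ge k}\le\frac{M_1}k+\sqrt{\frac{M_2}k}+\frac{M_3}k. \tag{6}
$$
Lems. 2 and 1 bound the first and third terms:
$$
\frac{\mathbb EM_1}{k}\le2\kappa e^{-\ell}=\frac\beta8,\qquad \frac{\mathbb EM_3}{k}\le\kappa\,\frac{8\omega\psi_2}{64\nu^2}=\frac\beta8 .
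$$

For the middle term we may assume $\psi_1>0$, since otherwise $M_2=0$ almost surely. Write
$$
\boldsymbol\Lambda\triangleq(\Lambda_b)_{b=1}^B=\sum_i\epsilon_ix_i\qquad\text{with}\qquad x_i\triangleq(2D_bw_{b,i})_{b=1}^B .
$$
Apply Lem. 3 conditionally on the relabelings, and then use Cauchy–Schwarz, Jensen's inequality, (5), and Lem. 2:
$$
\begin{aligned}
\mathbb E\|\boldsymbol\Lambda\|_4^2
&\le3\psi_1\Big(n\,\mathbb E\sum_i\|x_i\|_4^4\Big)^{1/2}
=12\psi_1\big(B\,n\|w\|_4^4\,\mathbb ED^4\big)^{1/2}\\
&\le\frac{12\psi_1\sqrt B}{N\sigma}\sqrt{(1-3\theta)(1+12\theta)}
\le\frac{15\psi_1\sqrt B}{N\sigma}.
\end{aligned}
$$
The last step uses $(1-3\theta)(1+12\theta)=\frac{25}{16}-36(\theta-\frac18)^2$. Since $M_2\le\|\boldsymbol\Lambda\|_4^4/(4\sqrt\lambda\,\tau)^4$,
$$
\mathbb E\sqrt{\frac{M_2}{k}}\le\frac{15\psi_1\sqrt\kappa}{16\lambda\tau^2N\sigma}=\frac{15\beta}{64}.
$$
The three expectations in (6) sum to less than $\beta/2$, which completes the proof. ∎

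### A.2. Proof of Lem. 1: Decomposition for a fixed relabeling

For $i\ne j$, write $g_{ij}\triangleq g(X_i,X_j)$ and
$$
\tilde g_{ij}\triangleq g_{ij}-\mathbb E[g_{ij}\mid X_i]-\mathbb E[g_{ij}\mid X_j]+\mathbb Eg_{ij}.
$$
Each $\tilde g_{ij}$ has second moment at most $\psi_2$ and has conditional mean zero given any single observation. Those indexed by distinct unordered pairs are therefore orthogonal. Consequently, $H\triangleq\sum_{i\ne j}W_{ij}\tilde g_{ij}$ is centered, is uncorrelated with every $\epsilon_i$, and satisfies $\mathbb EH^2\le2\omega\psi_2$.

The matrix $W$ is symmetric, and its rows sum to zero. Since $\mathbb E[g_{ij}\mid X_i]=\mathbb E[g(X_i,Z)\mid X_i]+u_j\phi(X_i)$, we get
$$
\sum_{j\ne i}W_{ij}\,\mathbb E[g_{ij}\mid X_i]=(Wu)_i\,\phi(X_i).
$$
Also, $\mathbb E\phi(X_i)=\mathbb E\phi(Z)+\mu u_i$ and $\sum_i(Wu)_i=0$. Hence
$$
T(A)=\langle Wu,\ \mu u+2\epsilon\rangle+H .
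$$

It remains to compute $Wu$. For $G\in\{A,A^c\}$, let $p_G$ be the average of $u$ over $G$, so that $D=p_A-p_{A^c}$. For $i\in A$,
$$
(Wu)_i=\frac{n_1p_A-u_i}{(n_1)_2}-\frac{p_{A^c}}{n_1}=\frac D{n_1}+\frac{p_A-u_i}{(n_1)_2},
$$
and the case $i\notin A$ is symmetric. Thus $Wu=Dw+r$, where $r_i\triangleq(p_G-u_i)/(|G|)_2$ for $i\in G$, and
$$
T(A)=\mu D^2+\mu\langle r,u\rangle+\Lambda+R\qquad\text{for}\qquad R\triangleq2\langle r,\epsilon\rangle+H. \tag{7}
$$
The entries of $r$ sum to zero over each $G$, so $\langle r,w\rangle=0$. Because $|G|\ge4$, we also have
$$
\langle r,u\rangle=-\sum_G\frac{p_G(1-p_G)}{|G|-1}\le0,\qquad \|r\|_2^2\le\sum_G\frac{|G|}{(|G|)_2^2}\le\frac\omega3 .
$$
The first inequality gives the bound on $T(A)$. The second, with (2), gives
$$
\mathbb ER^2\le4\psi_1\|r\|_2^2+2\omega\psi_2\le8\omega\psi_2 .
$$
The same calculation with $\|Dw+r\|_2^2=D^2/N+\|r\|_2^2$ in place of $\|r\|_2^2$ bounds $\mathbb E(\Lambda+R)^2$. Finally, for $A=[n_1]$ we have $D=1$ and $r=0$. Then $U=\mu+2\langle w,\epsilon\rangle+H$, which gives the variance bound. ∎

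### A.3. Proof of Lem. 2: Overlap

Let $K$ be the number of the first $s_1$ bins that lie in $A$. Then
$$
D=\frac K{s_1}-\frac{s_1-K}{s_2}=\frac{K-\mathbb EK}{\sigma}.
$$
The variable $K$ is the sum of $s_1$ draws without replacement from a population of zeros and ones. Hoeffding [7, Thm. 4] proved that $\mathbb E\Phi(K)\le\mathbb E\Phi(K')$ for every continuous convex $\Phi$, where $K'\sim\operatorname{Bin}(s_1,s_1/s)$ is the corresponding sum with replacement. In particular [7, Thm. 1 and Sec. 6],
$$
\Pr(|K-\mathbb EK|\ge t)\le2e^{-2t^2/s_1}\qquad\text{for all }t>0 .
$$
Since $s_2\ge s/2$, we have $s_1\le2\sigma$. Taking $t=\sigma\sqrt d$ gives the tail bound.

The binomial $K'$ has variance $v=s_1\theta\le2\sigma\theta$ and fourth central moment at most $v+3v^2$. Therefore $\mathbb ED^2\le2\theta/\sigma$ and $\mathbb ED^4\le(2\theta/\sigma+12\theta^2)/\sigma^2$. The claims follow from $\sigma\ge2$ and $\theta\le1/4$. ∎

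### A.4. Proof of Lem. 3: Nemirovski's inequality in $\ell_4$

We follow [5]. Fix $x,x'\in\mathbb R^B$, and let $F(t)\triangleq\|x+tx'\|_4^2$. If $F$ vanishes at some $t_*$, then $F(t)=(t-t_*)^2\|x'\|_4^2$. Otherwise $F$ is smooth, and Cauchy–Schwarz gives
$$
2FF''\le(F^2)''=12\sum_b(x_b+tx'_b)^2(x'_b)^2\le12F\,\|x'\|_4^2 .
$$
In both cases $F''\le6\|x'\|_4^2$, so $F(t)\le F(0)+tF'(0)+3t^2\|x'\|_4^2$. Take $x=\sum_{j<i}\epsilon_jx_j$, $x'=x_i$, and $t=\epsilon_i$. Averaging over $\epsilon_i$ removes the linear term, and induction on $i$ completes the proof. ∎

## Appendix B. Proof of Thm. 1: Power under finite variance

We check that the hypotheses imply those of Thm. 2. They give $\mu\ge\gamma>0$.

Since $\alpha B<k+1$ and $\beta/3<1/e$,
$$
2e\,\kappa\alpha^\star\le(1+1/k)\,e^{-1/k}\le1,\qquad\text{so}\qquad \frac{1-\alpha^\star}{\alpha^\star}\ge2e\kappa-1\ge4.4\,\kappa. \tag{8}
$$
Together with (4), this yields
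$$
\gamma\ge\sqrt{3-\beta}\,\tau+12\nu. \tag{9}
$$
When $s=n$, condition (a) follows at once.

Now let $s<n$, and put $\zeta\triangleq\sqrt{\kappa/(\beta\sigma^3)}$. From $\rho\le\theta^3$ and (8), we get $1/f\ge10\zeta$. Also, $\eta\ge\sqrt{12s\psi_1/n}=\sqrt{3\beta\sigma}\,\tau$, so $\eta/f\ge17\lambda\tau$. Because $f>1$, condition (3) rearranges to $\mu\ge\gamma+(\mu+\eta)/f$. By (9),
$$
\mu\ge10\zeta\mu+\big(\sqrt{3-\beta}+17\lambda\big)\tau+12\nu .
$$
Multiplying by $26/27$ and adding $\mu/27$ gives
$$
\mu\ge\Big(\frac1{27}+9.6\,\zeta\Big)\mu+\Big(\frac{26}{27}\sqrt{3-\beta}+16\lambda\Big)\tau+10\nu. \tag{10}
$$

We compare the two coefficients with those in (b). The arithmetic–geometric mean inequality, $e^3>20$, and $\log t\le\frac3e t^{1/3}$ give
$$
\frac1{27}+4.8\,\zeta+4.8\,\zeta\ \ge\ (23.04\,\zeta^2)^{1/3}\ \ge\ \frac3e(16\zeta^2)^{1/3}\ =\ \frac3{e\sigma}\Big(\frac{16\kappa}\beta\Big)^{1/3}\ \ge\ \frac\ell\sigma .
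$$
Next, $\frac{26}{27}\sqrt{3-\beta}-\sqrt{2-\beta}$ is increasing in $\beta$ and exceeds $1/4$ at $\beta=0$. Since $\frac14+16\lambda\ge4\sqrt\lambda$,
$$
\frac{26}{27}\sqrt{3-\beta}+16\lambda\ \ge\ \sqrt{2-\beta}+4\sqrt\lambda .
$$
Hence (10) implies condition (b). ∎
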